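\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\G}{\Gamma}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The curvature bound for the Dirichlet metric]{A short proof of the curvature bound for the Dirichlet metric on the space of K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calamai and Zheng bounded the sectional curvature of the \emph{Dirichlet metric} on a two-plane in terms of the base point and one generator of the plane. We give a short proof, with explicit constants. The Levi-Civita derivative is the mean of two flat derivatives, one acting on potentials and the other on volume forms. Its curvature is therefore a commutator of bounded operators.
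\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected complex manifold of dimension $n$ with a K\"ahler form $\omega$, and let $\HH$ be the set of K\"ahler forms cohomologous to $\omega$. A tangent vector to $\HH$ is a function modulo constants. Measuring the suitably normalized function, its gradient or its Laplacian in $L^2$ gives three Riemannian structures on $\HH$.

The first is the \emph{Mabuchi metric}, which has non-positive sectional curvature by the work of Mabuchi \cite{Mab}, Semmes \cite{Sem} and Donaldson \cite{Don}. The third is the \emph{Calabi metric} \cite{Calabi}, whose sectional curvature is a positive constant \cite{Calamai}. Between them lies the \emph{Dirichlet metric}, for which the gradient flow of the $K$-energy is the pseudo-Calabi flow of Chen and Zheng \cite{ChenZheng}.

Calamai \cite{Calamai} constructed the Levi-Civita derivative of the Dirichlet metric and showed that it is flat when $n=1$. In any dimension, Calamai and Zheng \cite[Theorem 3.9]{CZ} proved that the curvature of the plane spanned by $u,v\in T_\phi\HH$ is bounded on both sides by a constant depending only on $\phi$ and $u$. Their curvature formula is recalled in \cite{CPZ}, and we know of no other proof of the bound. The original argument takes six lemmas after the construction of the connection. It expands second covariant derivatives along a four-parameter family, and integrates the result by parts with the help of a divergence-free tensor.

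In Section 3 we prove the same theorem, with explicit constants (cf.\ Theorem \ref{thm:main}), without computing any derivative of the connection. Let $L_\phi$ be the linearization of the map $\phi\mapsto\omega_\phi^n/n!$. We observe that the Levi-Civita derivative is
\[
D_t=\tfrac12\bigl(\p_t+L_\phi^{-1}\circ\p_t\circ L_\phi\bigr).
\]
Both derivatives on the right are visibly flat, and this yields the curvature in one line (cf.\ Lemma \ref{lem:curv}). The Cauchy--Schwarz inequality then gives the bound (cf.\ Lemma \ref{lem:bound}). The only analytic input is the solvability of the Poisson equation, which is needed already to define $D_t$. An example on a torus shows that the dependence on the generator cannot be dropped (cf.\ Remark \ref{rmk:torus}).

The algebra behind Lemma \ref{lem:curv} is classical in finite dimensions, where it gives the curvature of a Hessian, or dually flat, metric. We refer to Amari--Nagaoka \cite{AN}, Shima \cite{Shima} and Totaro \cite[Section 2]{Totaro}, and to Satoh \cite[Section 1]{Satoh} for a recent account. Hessian metrics on the cone of K\"ahler \emph{classes} were studied in \cite{Wilson,Totaro,Mag}. It is also well known that the Dirichlet form is, up to a constant factor, the second variation of the Monge--Amp\`ere energy. Our contribution is to use this Hessian structure on $\HH$ in place of the computations of \cite{CZ}. Lemma \ref{lem:bound} is an explicit form of the estimates in \cite[Lemmas 3.16 and 3.17]{CZ}, and we prove it directly. No result of \cite{CZ} is used in the proof.

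\section{Notations and definitions}

Put $E=C^\infty(M,\mathbb R)/\mathbb R$ and $\omega_\phi=\omega+\ddb\phi$. By the $\p\bar\p$-lemma,
\[
\HH=\{\phi\in E \mid \omega_\phi>0\},\qquad T_\phi\HH=E .
\]
The map $\phi\mapsto d\phi$ identifies $\HH$ with the space of one-forms called $\mathcal A$ in \cite{CZ}. A family in $E$ is \emph{smooth} if it has representatives that are jointly smooth in the parameters and the point of $M$. Subscripts $s,t$ denote derivatives in the parameters, and subscripts $j,\bar k$ denote derivatives in holomorphic coordinates.

Write $\omega_\phi=i\,g_{j\bar k}\,dz^j\wedge d\bar z^k$ and $\Delta_\phi v=g^{j\bar k}v_{j\bar k}$, and set
\begin{equation}\label{eq:L}
L_\phi v:=(\Delta_\phi v)\,\frac{\omega_\phi^n}{n!}
=\ddb v\wedge\frac{\omega_\phi^{n-1}}{(n-1)!}.
\end{equation}
We use the standard theory of the Poisson equation in the following form (see \cite[Chapter 6]{Warner} and \cite[Section 7.1]{Kodaira}). \emph{The map $L_\phi$ is a bijection from $E$ onto the smooth real $2n$-forms of integral zero. If $\phi$ and such a form $\eta$ depend smoothly on finitely many parameters, then so does $L_\phi^{-1}\eta$.}

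Given a Riemannian metric on $\HH$, a covariant derivative is the \emph{Levi-Civita derivative} if
\[
\p_t\la v,w\ra=\la D_tv,w\ra+\la v,D_tw\ra,\qquad D_t\phi_s=D_s\phi_t
\]
for all smooth families $\phi(s,t)$ and all vector fields $v,w$ along them. By the Koszul formula there is at most one. Its curvature is $R(\phi_s,\phi_t)=[D_s,D_t]$, and the sectional curvature of the plane spanned by $u$ and $v$ is
\begin{equation}\label{eq:sec}
\frac{\la R(v,u)u,v\ra}{\|u\|^2\|v\|^2-\la u,v\ra^2}.
\end{equation}

\section{The Dirichlet metric}

We keep the normalization of \cite[Definition 3.2]{CZ}.

\begin{defn}
Let $(dv,dw)_\phi=g^{j\bar k}(v_jw_{\bar k}+w_jv_{\bar k})$. The \emph{Dirichlet metric} is
\begin{equation}\label{eq:metric}
\la v,w\ra_\phi:=\int_M(dv,dw)_\phi\,\frac{\omega_\phi^n}{n!}=-2\int_M w\,L_\phi v ,
\end{equation}
where the second equality is Green's formula. We write $K_D(u,v)$ for its sectional curvature \eqref{eq:sec}.
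\end{defn}

\subsection{Levi-Civita covariant derivative}

We first name the derivative of $L_\phi$ with respect to $\phi$.

\begin{defn}
For $\phi\in\HH$ and $u,v\in E$, define $\G_uv\in E$ by
\begin{equation}\label{eq:Gamma}
2L_\phi(\G_uv)=\ddb u\wedge\ddb v\wedge\frac{\omega_\phi^{n-2}}{(n-2)!}.
\end{equation}
The right-hand side, read as zero when $n=1$, is exact, so $\G_uv$ is well defined.
\end{defn}

Clearly $\G$ is bilinear and $\G_uv=\G_vu$. For a vector field $v$ along a curve $\phi(t)$, the Leibniz rule applied to \eqref{eq:L} gives
\begin{equation}\label{eq:key}
\p_t(L_\phi v)=L_\phi\bigl(v_t+2\G_{\phi_t}v\bigr).
\end{equation}

\begin{prop}\label{prop:LC}
For all $u,v,w\in E$ we have $\la\G_uv,w\ra=\la v,\G_uw\ra$. The Levi-Civita derivative of the Dirichlet metric is $D_t=\p_t+\G_{\phi_t}$.
\end{prop}

\begin{proof}
By \eqref{eq:metric} and \eqref{eq:key},
\begin{equation}\label{eq:variation}
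\p_t\la v,w\ra-\la v_t,w\ra-\la v,w_t\ra=2\la\G_{\phi_t}v,w\ra .
\end{equation}
The left-hand side is symmetric in $v$ and $w$, which proves the first assertion. The right-hand side thus equals $\la\G_{\phi_t}v,w\ra+\la v,\G_{\phi_t}w\ra$, so $D_t$ is compatible with the metric. Finally, $D_t\phi_s=\phi_{st}+\G_{\phi_t}\phi_s$ is symmetric in $s$ and $t$.
\end{proof}

\subsection{Sectional curvature}

For $f\in E$, let $\lambda_1,\dots,\lambda_n$ be the pointwise eigenvalues of $\ddb f$ with respect to $\omega_\phi$, and put
\[
m(f):=\max_M\,\max_{1\le j\le n}\Bigl|\sum_{k\ne j}\lambda_k\Bigr| .
\]
This number is finite because $M$ is compact. The following is \cite[Theorem 3.9]{CZ} with explicit constants.

\begin{thm}\label{thm:main}
Let $\phi(s,t)$ be a smooth family in $\HH$. At any point where $u=\phi_s$ and $v=\phi_t$ are linearly independent in $E$,
\begin{equation}\label{eq:main}
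-\frac{m(\G_uu)}{2\|u\|^2}\;\le\;K_D(u,v)\;\le\;\frac{m(u)^2+2\,m(\G_uu)}{4\|u\|^2}.
\end{equation}
In particular $|K_D(\phi_s,\phi_t)|\le K$ for a positive constant $K$ that depends only on $\omega_\phi$ and $d\phi_s$.
\end{thm}

We show that the curvature is a commutator of the operators $\G$, and that these operators are bounded.

\begin{lem}\label{lem:curv}
Along any smooth family $\phi(s,t)$ we have $R(\phi_s,\phi_t)=-[\G_{\phi_s},\G_{\phi_t}]$.
\end{lem}

\begin{proof}
By \eqref{eq:key}, as operators on vector fields along the family,
\[
D_t-\G_{\phi_t}=\p_t,\qquad D_t+\G_{\phi_t}=L_\phi^{-1}\circ\p_t\circ L_\phi ,
\]
and likewise for $s$. Since $\p_s$ and $\p_t$ commute, so do their conjugates by $L_\phi$. Adding the two commutators, in which the mixed terms have opposite signs, we get
\begin{align*}
0&=[D_s-\G_{\phi_s},D_t-\G_{\phi_t}]+[D_s+\G_{\phi_s},D_t+\G_{\phi_t}]\\
&=2[D_s,D_t]+2[\G_{\phi_s},\G_{\phi_t}].\qedhere
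\end{align*}
\end{proof}

\begin{lem}\label{lem:bound}
For all $f,v\in E$ we have $\|\G_fv\|\le\frac12\,m(f)\,\|v\|$.
\end{lem}

\begin{proof}
Fix $w\in E$. By \eqref{eq:variation}, $2\la\G_fv,w\ra$ is the derivative of $\la v,w\ra_{\phi+tf}$ at $t=0$. At a given point of $M$ choose coordinates with $g_{j\bar k}=\delta_{jk}$ and $f_{j\bar k}=\lambda_j\delta_{jk}$. At that point
\[
(dv,dw)_{\phi+tf}\,\frac{\omega_{\phi+tf}^n}{n!}
=\sum_j 2\operatorname{Re}(v_j\overline{w_j})\prod_{k\ne j}(1+t\lambda_k)\,\frac{\omega_\phi^n}{n!}.
\]
The derivative of the sum at $t=0$ is at most $m(f)\,|dv|_\phi|dw|_\phi$. Integrating and applying the Cauchy--Schwarz inequality gives $2\la\G_fv,w\ra\le m(f)\|v\|\|w\|$. Now take $w=\G_fv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The quotient \eqref{eq:sec} depends only on the plane. So we may keep $u$ and replace $v$ by a unit vector orthogonal to $u$. Put $b=\G_uu$, which depends only on $\omega_\phi$ and $u$. By Lemma \ref{lem:curv} and the symmetry of $\G$ in its two arguments,
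\[
R(v,u)u=\G_u\G_vu-\G_vb=\G_u\G_uv-\G_bv .
\]
Pairing with $v$ and using Proposition \ref{prop:LC}, we obtain
\[
\|u\|^2K_D(u,v)=\|\G_uv\|^2-\la\G_bv,v\ra .
\]
By Lemma \ref{lem:bound}, the first term lies between $0$ and $m(u)^2/4$, and the second has absolute value at most $m(b)/2$. This proves \eqref{eq:main}. For $K$ we may take one plus the right-hand side of \eqref{eq:main}.
\end{proof}

\begin{rmk}
The function $a(u,v)=2\G_uv$ is the one denoted $a(s,t)$ in \cite{CZ}, since \eqref{eq:Gamma} reads
\begin{equation}\label{eq:a}
\Delta_\phi a(u,v)=\Delta_\phi u\,\Delta_\phi v-g^{j\bar q}g^{p\bar k}u_{j\bar k}v_{p\bar q}.
\end{equation}
As $\la\G_bv,v\ra=\la\G_vb,v\ra=\la b,\G_vv\ra$, the proof above also gives, for all $u,v\in E$,
\[
4\la R(v,u)u,v\ra=\|a(u,v)\|^2-\la a(u,u),a(v,v)\ra .
\]
Up to a constant normalizing factor, this is the curvature formula of \cite[Lemma 3.14]{CZ}. For $n=1$ we have $\G=0$, and we recover the flatness proved in \cite{Calamai}.
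\end{rmk}

\begin{rmk}\label{rmk:torus}
In general $K$ cannot be chosen to depend on $\omega_\phi$ alone. Let $n\ge2$ and $M=\mathbb C^n/(2\pi\mathbb Z+2\pi i\mathbb Z)^n$, with $\omega=i\sum_j dz^j\wedge d\bar z^j$ and $V=\int_M\omega^n/n!$. At $\phi=0$ take $u=\cos(N\operatorname{Re}z^1)$ and $v=\cos(N\operatorname{Re}z^2)$, where $N$ is a positive integer. Then
\[
\Delta u=-\tfrac{N^2}{4}u,\qquad \Delta v=-\tfrac{N^2}{4}v,\qquad \Delta(uv)=-\tfrac{N^2}{2}uv ,
\]
so $\la u,v\ra=0$ and $\|u\|^2=\|v\|^2=\|uv\|^2=N^2V/4$. By \eqref{eq:a}, $\G_uu=0$ and $\G_uv=-\frac{N^2}{16}uv$. Hence
\[
K_D(u,v)=\frac{\|\G_uv\|^2}{\|u\|^2\|v\|^2}=\frac{N^2}{64\,V},
\]
which is unbounded in $N$. In particular, on this torus $K_D$ is not bounded above by the constant curvature of the Calabi metric, contrary to the comparison attributed to Calabi in \cite{CZ,CPZ}.
\end{rmk}

\end{document}
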